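# The Kazarian–Norbury kappa relations by counting zeros of differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin proved that the Kazarian–Norbury polynomials $J_k$ in the kappa classes vanish on $\overline{\mathcal M}_{g,n}$ for $k>2g-2+n$, and for $k=2g-2+n$ if $n\ge2$. Their proof uses the spin Gromov–Witten theory of $\mathbb P^1$. We give a short proof, valid in the Chow ring, by classical intersection theory. We write $k!\,J_k$ as the push-forward of a product of two Euler classes and show that the product itself is zero.

## 1. Introduction

We work over $\mathbb C$, and Chow groups have rational coefficients. A line bundle or Cartier divisor is denoted by the same symbol as its first Chern class, and $e$ denotes the top Chern class.

Let $2g-2+n>0$. Let $\pi:\mathcal C\to\overline{\mathcal M}_{g,n}$ be the universal curve, with relative dualizing sheaf $\omega$ and markings $P=p_1+\dots+p_n$. Put $K=\omega(P)$ and $\kappa_i=\pi_*K^{i+1}$. Define numbers $s_i$ and classes $J_k\in A^k(\overline{\mathcal M}_{g,n})$ by

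$$
h(t)=\sum_{k\ge0}(-1)^kk!\,t^k=\exp\Big(-\sum_{i\ge1}s_it^i\Big),\qquad
\mathbb J=\sum_{k\ge0}J_k=\exp\Big(\sum_{i\ge1}s_i\kappa_i\Big).
$$

**Theorem.** *In $A^*(\overline{\mathcal M}_{g,n})$ we have $J_k=0$ for $k>2g-2+n$. If $n\ge2$, then also $J_{2g-2+n}=0$.*

### Previous work

The theorem was conjectured by Kazarian and Norbury [KN] and is the main result of [ABDKS, Theorem 1.1]. That proof applies virtual localization to a twisted virtual class on $\overline{\mathcal M}_{g,n}(\mathbb P^1,d)$. It resums the graph contributions over all $d$ using Givental's materialization and the Lambert function, treats unstable contributions for $n\le1$ separately, and extracts a coefficient from the resulting Laurent polynomials.

To my knowledge this is the only previous proof. It is the one cited in the recent paper of Genlik and Janda [GJ], who establish the other family of relations from [KN] in the Chow ring.

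### What is new

Let $\rho:X_k\to\overline{\mathcal M}_{g,n}$ be the space of $k$ further points $x_1,\dots,x_k$ on the curve, which may collide. Put $D=\sum x_i$, and write $e_D(M)=e(\pi_*(M|_D))$ for a line bundle $M$. For $n\ge2$ we prove

$$
k!\,J_k=\rho_*\big(e_D(K(-p_1))\,e_D(K(-p_2))\big),\tag{A}
$$

$$
e_D(K(-p_1))\,e_D(K(-p_2))=0\quad\text{in }A^*(X_k)\quad\text{for }k\ge2g-2+n.\tag{B}
$$

Thus the vanishing holds before pushing forward. The cases $n\le1$ follow formally.

The reason for (B) is that a differential with too many zeros vanishes identically on a subcurve carrying too many points of $D$. This makes the first factor a sum of multiples of the top Hodge classes of such subcurves. The second factor kills each of these (Proposition 2).

The proof uses no stable maps, virtual classes, torus localization or cohomological field theories. The only tautological relation quoted is Mumford's $\lambda_g^2=0$, which [ABDKS] also uses.

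Section 5, which is not needed for the theorem, recovers the identity $J_{2g-1}=(-1)^{g-1}\lambda_g\lambda_{g-1}$ on $\overline{\mathcal M}_{g,1}$. We do not reprove the remaining results of [ABDKS], namely the evaluation of $J_{2g-2}$ on $\overline{\mathcal M}_g$ and the statements about Gromov–Witten theory and topological recursion.

### Standard tools

Besides resolution of singularities and Hassett's moduli spaces, we use the following facts.

* **(T1)** A class that vanishes on an open set is supported on its complement. Pull-back identifies the Chow groups of a scheme with those of the total space of a vector bundle $E$ on it. Consequently, a class on $E$ supported on a subbundle $E'$ is a multiple of $e(E/E')$ [Fu, §§1.8, 3.3].
* **(T2)** Grothendieck–Riemann–Roch: $\operatorname{ch}(R\pi_*\alpha)=\pi_*(\operatorname{ch}(\alpha)\operatorname{td}(T_\pi)\cap[C])$ for a projective family of nodal curves $\pi:C\to B$ over a smooth base [Fu, §18.3].
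* **(T3)** The top Chern class of the Hodge bundle satisfies $\lambda_g^2=0$ for $g\ge1$ [Mu].

Let $D=x_1+\dots+x_k$ be a sum of sections in the smooth locus of a family of nodal curves, and put $\Delta_{ij}=x_i^*\mathcal O(x_j)$. Adding the points one at a time filters $\pi_*(M|_D)$ by line bundles, so

$$
e_D(M)=\prod_{i=1}^k\Big(x_i^*M-\sum_{j<i}\Delta_{ij}\Big).\tag{1}
$$

The use of these bundles to produce tautological relations goes back to Faber [Fa].

## 2. The formula for $J_k$

Let $X_k$ be Hassett's space [Ha] of weighted stable curves of genus $g$, with points $p_1,\dots,p_n$ of weight $3/4$ and points $x_1,\dots,x_k$ of very small weight. It is a smooth, proper, irreducible Deligne–Mumford stack. We have $X_0=\overline{\mathcal M}_{g,n}$, and $X_{k+1}$ is the universal curve over $X_k$.

All the points lie in the smooth locus of the curve. The $p_j$ are distinct, while the $x_i$ may meet each other and the $p_j$. The forgetful map $\rho:X_k\to X_0$ contracts only rational components with two nodes and no $p_j$. Hence $K=\omega(P)$ is pulled back from $\mathcal C$, and it has positive degree on each component containing some $p_j$. The natural map from $X_k$ to the fibre power $\mathcal C^k$ is birational.

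**Proposition 1.** *Let $P_1,P_2$ be disjoint, possibly empty, subsets of $P$, and put $M_j=K(-P_j)$. Then*
$$k!\,J_k=\rho_*\big(e_D(M_1)\,e_D(M_2)\big).$$

*Proof.* We count connected monomials, as in [PP, §1.3]. By (1), the product is

$$
G_k=\prod_{i=1}^k\Big(a_i-\sum_{j<i}\Delta_{ij}\Big)\Big(b_i-\sum_{j<i}\Delta_{ij}\Big),\qquad a_i=x_i^*M_1,\quad b_i=x_i^*M_2 .
$$

Expand it formally. The factors $\Delta_{ij}$ of a monomial are the edges of a graph on $\{1,\dots,k\}$. Let $G_k^\circ$ be the sum of the terms whose graph is connected. Sorting terms by connected components gives

$$
G_k=\sum_{\Pi}\prod_{I\in\Pi}G_I^\circ,\tag{2}
$$

where $\Pi$ runs over set partitions of $\{1,\dots,k\}$ and $G_I^\circ$ is $G^\circ_{|I|}$ in the variables indexed by $I$.

Let $\gamma_d$ be the value of $G_d^\circ$ at $a_i=b_i=1$, $\Delta_{ij}=-1$. The value of $G_k$ there is $(k!)^2$. So (2) and the exponential formula give $\sum k!\,t^k=\exp(\sum\gamma_dt^d/d!)$, that is,

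$$
(-1)^{d-1}\gamma_d=d!\,s_d .
$$

Now evaluate $G_d^\circ$ in the Chow ring. In each monomial, the edges of a spanning tree multiply to the class $\delta$ of the locus $x_1=\dots=x_d$. Every other edge restricts to $-x_1^*\omega$ on this locus. Since $K\cdot p_j=0$ and $P_1\cdot P_2=0$, we have

$$
M_1M_2=KM_1=KM_2=K\omega=K^2 .
$$

Every monomial contains $a_1b_1=x_1^*K^2$. We may therefore replace $M_1,M_2,\omega$ by $K$ throughout, and obtain

$$
G_d^\circ=(-1)^{d-1}\gamma_d\;\delta\cdot x_1^*K^{d+1}=d!\,s_d\;\delta\cdot x_1^*K^{d+1}.
$$

The locus where the points in each block of $\Pi$ coincide is a copy of $X_{|\Pi|}$, which maps birationally to $\mathcal C^{|\Pi|}$. Hence

$$
\rho_*G_k=\sum_\Pi\prod_{I\in\Pi}|I|!\,s_{|I|}\kappa_{|I|}=k!\,J_k.\qquad\square
$$

## 3. Vanishing against the top Hodge class

By a *family* $(C,P)$ we mean a flat projective morphism $\pi:C\to B$ with a nonempty set $P=p_1+\dots+p_n$ of disjoint sections in its smooth locus, such that:

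* $B$ is a smooth irreducible projective variety;
* the fibres are connected nodal curves, and the general fibre is smooth;
* $K=\omega(P)$ has nonnegative degree on every component of every fibre.

Write $\chi=2g-2+n\ge0$ for the fibre degree of $K$. Let $E=\pi_*\omega$ and $\lambda=e(E)$, so that $\lambda=1$ in genus $0$. Residues trivialize $K^{\otimes2}$ along $P$ and along the nodes, so $K$ kills every cycle supported there.

**Splitting a family.** Let $B_0\subset B$ be an irreducible closed subvariety. Choose a generically finite surjection $\nu:B'\to B_0$, with $B'$ smooth and projective, such that the components, nodes and branches of the generic fibre are defined over $\mathbb C(B')$. These nodes extend to disjoint sections, because the singular locus of $\pi$ is finite and unramified over the base.

Normalizing $C\times_BB'$ along these sections gives families $(C_v,P_v)$ over $B'$. Here $P_v$ consists of the markings and the branches of nodes that lie on $C_v$. We use a subscript $v$ for objects attached to $C_v$. The bundle $K$ pulls back to $K_v$, so $\chi=\sum\chi_v$.

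Taking residues at the nodes gives an exact sequence

$$
0\to\bigoplus_vE_v\to\nu^*E\to\mathcal O^{\,b_1}\to0,\tag{3}
$$

where $b_1$ is the first Betti number of the dual graph of the generic fibre. Thus $\nu^*\lambda$ is a multiple of every $\lambda_v$, and it is zero if $b_1>0$. In particular, $\lambda$ kills every class supported on the closed set $N\subset B$ of fibres that are not of compact type.

**Proposition 2.** *Let $(C,P)$ be a family, and let $D$ be a sum of $k>\chi$ sections in the smooth locus, which may meet each other and $P$. Then $\lambda\,e_D(K)=0$.*

*Proof.* For polynomials $a,a_1,\dots,a_k$ in Cartier divisor classes on $C$, put

$$
\tau(a)=\pi_*(Ka\cap[C]),\qquad
\Phi(a_1,\dots,a_k)=\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\prod_{\text{cycles }c\text{ of }\sigma}\tau\Big(\prod_{i\in c}a_i\Big).\tag{4}
$$

This is Frobenius's higher character of $\tau$; see [BR]. It is symmetric and multilinear, and it equals $1$ for $k=0$. Removing $k$ from its cycle gives

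$$
\Phi(a_1,\dots,a_k)=\tau(a_k)\Phi(a_1,\dots,a_{k-1})-\sum_{j<k}\Phi(a_1,\dots,a_ja_k,\dots,a_{k-1}).\tag{5}
$$

For sections $x_i$ we have $\tau(x_k)=x_k^*K$ and $x_jx_k=\pi^*\Delta_{kj}\cdot x_j$. So (1) and (5) give $\Phi(x_1,\dots,x_k)=e_D(K)$. It therefore suffices to prove that

$$
\lambda\,\Phi(L_1,\dots,L_k)=0\quad\text{for all }k>\chi\text{ and all line bundles }L_i\text{ on }C.\tag{6}
$$

We prove (6) for all families by induction on $\dim B$. Call a line bundle *balanced* if it has degree $0$ on every component of every fibre of compact type. Call a Cartier divisor *vertical* if its support does not dominate $B$.

**Step 1: (6) holds if all $L_i$ are balanced.** Balanced bundles form a group, so by polarization we may assume that all $L_i$ equal $L$. Put

$$F=R\pi_*(L\otimes K)-R\pi_*L.$$

Away from $P$ and the nodes, $\operatorname{td}(T_\pi)$ equals $K/(\exp K-1)$. The difference of these two classes is therefore killed by $K$, and (T2) gives

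$$
\operatorname{ch}F=\pi_*\big(\exp(L)(\exp K-1)\operatorname{td}(T_\pi)\cap[C]\big)=\tau(\exp L).
$$

By Newton's formula for elementary symmetric functions in terms of power sums, $\Phi(L,\dots,L)=k!\,c_k(F)$.

Consider the total space of the vector bundle $H=\pi_*K$. Let $U\subset H$ be the open set of pairs $(b,\eta)$ with $b\notin N$ and $\eta\neq0$. On $U$, the class $F$ is represented by the cone of multiplication by the tautological section,

$$\eta:R\pi_*L\to R\pi_*(L\otimes K).$$

On a connected nodal curve, a nonzero section of a line bundle of multidegree zero vanishes nowhere. At each point of $U$ this has two consequences:

* the map $\eta:H^0(L)\to H^0(L\otimes K)$ is injective;
* $H^1(L\otimes K)=H^0(L^{-1}(-P))^\vee=0$.

So the cone is a vector bundle of rank $\chi<k$ on $U$, and $c_k(F)|_U=0$.

By (T1), $c_k(F)$ is the sum of a class supported on $N$ and a multiple of $e(H)$. We know that $\lambda$ kills the first. The quotient $H/E$ is trivial of rank $n-1$, so $e(H)=0$ if $n\ge2$. If $n=1$, then $g\ge1$ and $\lambda\,e(H)=\lambda^2=0$ by (T3). Hence $\lambda\,c_k(F)=0$.

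**Step 2: (6) holds if $L_1$ is a vertical divisor.** If $\dim B=0$, such a divisor is zero. Otherwise its cycle is a combination of prime divisors $Y$, each a component of $\pi^{-1}(B_0)$ for some prime divisor $B_0\subset B$. Expression (4) is linear in this cycle, so we consider the contribution of one $Y$.

Split the family over $B_0$. Then $[Y]$ is a rational multiple of the push-forward of some $[C_w]$, and $\nu^*\tau=\sum_v\tau_v$. By the projection formula, the contribution of $Y$ is a rational multiple of $\nu_*\Sigma$, where $\Sigma$ is obtained from (4) as follows. Replace $L_1$ by the unit class $1$, apply $\tau_w$ to the cycle of $\sigma$ containing the first index, and apply $\sum_v\tau_v$ to each other cycle.

Grouping the cycles according to $v$, and writing $L_I=(L_i)_{i\in I}$, we get

$$
\Sigma=\sum_{\{2,\dots,k\}=\bigsqcup I_v}\Phi_w(1,L_{I_w})\prod_{v\ne w}\Phi_v(L_{I_v})
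=\sum_{\{2,\dots,k\}=\bigsqcup I_v}(\chi_w-|I_w|)\prod_v\Phi_v(L_{I_v}).
$$

The second equality follows from (5) and $\tau_w(1)=\chi_w$.

In each term, $\sum|I_v|=k-1\ge\sum\chi_v$. If $|I_v|>\chi_v$ for some $v$, then $\lambda_v$ kills the term by induction, and hence so does $\nu^*\lambda$. Otherwise $|I_v|=\chi_v$ for all $v$, and the coefficient $\chi_w-|I_w|$ is zero.

**Step 3: the general case.** We claim that for each line bundle $L$, of fibre degree $d$, there is a vertical divisor $T$ such that $L(T-dp_1)$ is balanced. This is the usual twisting on curves of compact type, as in [EH].

Étale locally near $b\in B$, a separating node $z$ of $C_b$ has an equation $uu'=t_z$, where $t_z$ is a nonzero function on $B$. Over $t_z=0$ the node cuts the family into two sides. Let $T_z$ be the side not containing $p_1$. It is a Cartier divisor, with equation $u$ (say) at the node and $t_z$ at its other points. On $C_b$ it has degree $-1$ on the component through $z$ that lies in $T_z$, degree $1$ on the other component through $z$, and degree $0$ elsewhere.

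Let $d_z$ be the degree of $L$ on $T_z\cap C_b$. The local divisors $\sum_zd_zT_z$ involve no choices, so they glue to a vertical divisor $T$. The bundle $L(T-dp_1)$ has degree $0$ on each fibre and on both sides of each separating node. It is therefore balanced, which proves the claim.

By multilinearity and symmetry, (6) now reduces to Steps 1 and 2 and the case $L_1=p_1$. In that case $\Phi=0$, because $K\cdot p_1=0$. $\square$

## 4. Proof of the theorem

### The case $n\ge2$

Let $k\ge2g-2+n$. Put $M_j=K(-p_j)$ and $e_j=e_D(M_j)$ for $j=1,2$. By Proposition 1 it suffices to prove (B), that is, $e_1e_2=0$.

Choose a generically finite surjection $B\to X_k$ from a smooth irreducible projective variety. Pull-back is injective on Chow rings, so we may work on $B$. The bundle $M_2$ has nonnegative degree on all fibre components. Thus $(C,P-p_2)$ is a family in the sense of Section 3, and its log canonical bundle is $M_2$.

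**Lemma 3.** *Let $\eta\ne0$ be a section of $M_1$ on a fibre, vanishing on $D$. Then $\eta$ vanishes identically on some irreducible component $Y$ with $\deg_YD>\deg_YM_2$.*

*Proof.* Let $A$ be the union of the components on which $\eta$ vanishes identically. On every other component $Y$ we have $\deg_YD\le\deg_YM_1$. Since $k>\deg M_1$, it follows that $A$ is nonempty.

By connectedness, some component $Y\not\subset A$ meets $A$. There $\eta$ has an extra zero at a node, so the inequality for this $Y$ is strict. Summing over the components outside $A$ and using $k\ge\deg M_1+1$, we get

$$
\deg_AD\ \ge\ \deg_AM_1+2\ >\ \deg_AM_2 .
$$

Some component of $A$ therefore has the required property. $\square$

The inclusion $\omega\subset M_1$ gives a map $E\to\pi_*(M_1|_D)$. View it as a section of $\pi_*(M_1|_D)$ over the total space of $E$, and let $Z\subset E$ be its zero locus. The pull-back of $e_1$ to $E$ is supported on $Z$. By (T1), it is enough to show that

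$$
e_2\cap[W]=0\ \text{ in }A_*(E)\quad\text{for every irreducible closed }W\subset Z.\tag{7}
$$

If $W$ lies in the zero section, then $[W]$ is a multiple of $\lambda$. Since $k>\deg M_2$, Proposition 2 gives $\lambda e_2=0$.

Otherwise, split the family $(C,P-p_2)$ over the closure of the image of $W$ in $B$. Choose an irreducible closed $W'\subset\nu^*E$ mapping generically finitely onto $W$. It dominates $B'$. Let $D_v$ be the part of $D$ on $C_v$, so that

$$\nu^*e_2=\prod_ve_{D_v}(K_v).$$

Let $E'_v\subset\nu^*E$ consist of the differentials that vanish on $C_v$. This is a subbundle, namely the Hodge bundle of the union of the other components. Lemma 3, applied at general points of $W'$, shows that $W'\subset E'_v$ for some $v$ with $\deg D_v>\chi_v$.

By (T1), $[W']$ is a multiple of $e(\nu^*E/E'_v)$. The quotient $\nu^*E/E'_v$ contains $E_v$ as a subbundle, so $[W']$ is a multiple of $\lambda_v$. But $\lambda_v\,e_{D_v}(K_v)=0$ by Proposition 2. Hence $\nu^*e_2\cap[W']=0$, and pushing forward gives (7).

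This proves (B), and with it the theorem for $n\ge2$.

### The cases $n=1$ and $n=0$

We use a push-forward formula of the kind found in [KN]. Let $f:\overline{\mathcal M}_{g,n+1}\to\overline{\mathcal M}_{g,n}$ be the forgetful map, and put $\psi=\psi_{n+1}$. The standard comparison $\kappa_i=f^*\kappa_i+\psi^i$ gives $\mathbb J=f^*\mathbb J/h(\psi)$.

The series $h$ satisfies $h+th+t^2h'=1$, so $1/h=1+t-\sum_i i s_it^{i+1}$. Since $f_*1=0$ and $f_*\psi^{i+1}=\kappa_i$, we obtain

$$
f_*\mathbb J=\Big(\kappa_0-\sum_ii\,s_i\kappa_i\Big)\mathbb J,\qquad\text{that is,}\qquad f_*J_{k+1}=(2g-2+n-k)\,J_k .
$$

So the vanishing for $k>2g-2+n$ descends from $n+1$ markings to $n$ markings. This completes the proof of the theorem. $\blacksquare$

## 5. A complement: the borderline degree for $n=1$

The same argument gives the first identity of [ABDKS, Theorem 1.2].

**Proposition 4.** *On $\overline{\mathcal M}_{g,1}$ we have $J_{2g-1}=(-1)^{g-1}\lambda_g\lambda_{g-1}$.*

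*Proof.* Take $k=2g-1$, $M_1=\omega$, $M_2=K$ and $V=\pi_*(\omega|_D)$. Proposition 1 applies, and Lemma 3 holds with the same proof. Use the notation of Section 4, now for the family $(C,p_1)$.

Let $S\subset B$ be the locus where $E\to V$ is not injective. Outside $S$, the scheme $Z$ is the zero section, with excess bundle $V/E$ of rank $g-1$. By the excess intersection formula [Fu, §§6.3, 14.1], the class $e_1-\lambda_gc_{g-1}(V-E)$ on $E$ is a combination of subvarieties $W\subset Z$ lying over $S$.

The splitting argument proves (7) for all such $W$. Indeed, if $W$ lies in the zero section over $S$, Lemma 3 still provides a $v$ with $\deg D_v>\chi_v$, and $W'\subset E'_v$ holds trivially. Hence

$$e_1e_2=\lambda_g\,c_{g-1}(V-E)\,e_2 .$$

Next, Proposition 2 for $k+1$ points and formula (1) give $\lambda_ge_2\cdot(K-D)=0$ on the universal curve $X_{k+1}$. After multiplying by $\lambda_ge_2$, we may therefore replace $\omega(-D)$ by $\mathcal O(-p_1)$ in (T2). Since

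$$V-E=-\mathcal O-R\pi_*\omega(-D),\qquad R\pi_*\mathcal O(-p_1)=-E^\vee,$$

we get $\lambda_ge_2\,c(V-E)=\lambda_ge_2\,c(E^\vee)$. Thus $e_1e_2=(-1)^{g-1}\lambda_g\lambda_{g-1}e_2$.

Finally, integrating (1) over $x_k,\dots,x_1$ in turn gives $\rho_*e_2=1\cdot2\cdots k=k!$. Proposition 1 finishes the proof. $\square$
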